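\documentclass[11pt]{article}

\usepackage{fullpage,amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}{Fact}
\newenvironment{proof}{\noindent {\textbf{Proof }}}{$\Box$ \medskip}

\newcommand\mbR{\mathbb{R}}
\newcommand\mbF{\mathbb{F}}
\newcommand\av{\mathbf{E}}
\newcommand\ket[1]{| #1 \rangle}
\newcommand\ip[2]{\langle #1 , #2 \rangle}

\begin{document}
\title{\bf Optimal Bounds on Quantum Incentives in Strategic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much a player can gain by a local quantum operation when a correlated equilibrium $p$ is handed out as the superposition $\sum_s\sqrt{p(s)}\ket{s}$. For $n\times n$ games with payoffs in $[0,1]$, Zhang showed that the largest multiplicative gain lies between $n^{0.585}$ and $n$, and the largest additive gain between $1-\tilde O(1/\log n)$ and $1-1/n$. He asked how these gaps can be closed. We answer the question for both measures.
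\begin{enumerate}
\item The multiplicative gain is at most $(\sqrt n+1)^2/4$, and this value is attained if and only if there is a regular Hadamard matrix of order $n$. For $m\times n$ games the largest gain is $(1+o(1))\min\{m/2,n/4\}$.
\item The largest additive gain is $1-\Theta(1/\sqrt n)$. There are symmetric games in which a quantum player raises her payoff from $2/\sqrt n$ to exactly $1$, and payoff $1$ can never be reached from below $2/(\sqrt n+1)$.
\end{enumerate}
Zero-sum games already achieve $(1-o(1))n/4$ and $1-O(1/\sqrt n)$. All the upper bounds come from one inequality, which compares the quantum deviation with a family of classical ones.
\end{abstract}

\section{Introduction}\label{sec:intro}
\subsection{Game theory}
In a two-player strategic game, Player 1 picks a row $i$ and Player 2 picks a column $j$, and they are paid $a_{ij}$ and $b_{ij}$. A \emph{correlated equilibrium} \cite{Aum74} is a distribution $p$ on pairs $(i,j)$ with the following property. If a referee draws $(i,j)$ from $p$ and privately recommends $i$ to Player 1 and $j$ to Player 2, then neither player can do better than to follow the recommendation.

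Here is a small example, in which Player 2 is always paid 1:
\[
A=\begin{bmatrix}1&0&0\\0&1&1\end{bmatrix},\qquad
P=\begin{bmatrix}1/4&1/4&0\\1/4&0&1/4\end{bmatrix}.
\]
Player 1 has to guess whether $j=1$. Her recommendation says nothing about this event, so $P$ is an equilibrium and her payoff is $1/2$.

\subsection{Quantum games}
In Zhang's model of quantum strategic games \cite{Zha12}, the referee distributes a quantum state. Each player may apply a quantum operation to her part, and a measurement in the computational basis then selects the strategies. A natural quantum counterpart of a distribution $p$ is
\[
\ket{\psi(p)}=\sum_{i,j}\sqrt{p_{ij}}\,\ket{i}\ket{j}.
\]
Measuring this state reproduces $p$, but the equilibrium property can be lost. In the example, Player 1 holds $\ket{+}$ when $j=1$ and a basis state otherwise, so a Hadamard gate raises her payoff to $3/4$.

Write $C$ for the payoff of Player 1 under $p$. Write $Q$ for the best payoff she can obtain by a local operation on $\ket{\psi(p)}$. The ratio $Q/C$ and the difference $Q-C$ are her \emph{multiplicative} and \emph{additive incentives}. The first main theorem of \cite{Zha12} gives $n\times n$ games with $Q/C=n^{0.585\ldots}$, and $[0,1]$-normalized games with $Q-C=1-\tilde O(1/\log n)$. It also gives the upper bounds $n$ and $1-1/n$. These hold for every state whose diagonal is $p$, and they are tight in that generality. For $\ket{\psi(p)}$ itself, the following is the first open problem of that paper.
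\begin{quote}
\emph{Question: How large can the two incentives be on the superposition of a correlated equilibrium?}
\end{quote}
The paper also asks for solutions in small dimensions beyond $n=2$, and about special classes such as zero-sum games. We know of no later improvement on any of the four bounds.

\subsection{Our Results}
Throughout, Player 1 has $m$ strategies and Player 2 has $n$ strategies, and $k=\min\{m,n\}$.

\subsubsection{Quantum advantage 1: The multiplicative incentive}
A Hadamard matrix of order $n$ is \emph{regular} if all its row and column sums equal $\sqrt n$. Such matrices exist, for example, whenever $n$ is a power of 4.

\begin{Thm}\label{thm:mult}
Consider games with nonnegative payoffs.
\begin{enumerate}
\item Every correlated equilibrium of an $m\times n$ game satisfies
\begin{equation}\label{eq:mult}
Q\le \min\Big\{\frac{(\sqrt n+1)^2}{4},\ \frac{m+\sqrt m}{2}\Big\}\cdot C .
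\end{equation}
\item Some correlated equilibrium of some $n\times n$ game has $Q/C=(\sqrt n+1)^2/4$ if and only if there is a regular Hadamard matrix of order $n$. The game can then be taken to be $(I_n,I_n)$.
\item As $k\to\infty$, the largest value of $Q/C$ is $(1+o(1))\min\{m/2,n/4\}$. For $m=n$, zero-sum games achieve $(1-o(1))n/4$.
\end{enumerate}
\end{Thm}

For $n=4$ the maximum is therefore exactly $9/4$. This is the value of the base game of \cite{Zha12}, so that game is optimal. The loss in the bound $n^{0.585\ldots}$ comes from taking tensor powers of the distribution. Taking tensor powers of the underlying sign matrix gives the optimum for every power of 4.

\subsubsection{Quantum advantage 2: The additive incentive}
\begin{Thm}\label{thm:add}
Consider $[0,1]$-normalized games.
\begin{enumerate}
\item Every correlated equilibrium of an $m\times n$ game satisfies
\begin{equation}\label{eq:add}
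Q-C\le 1-\frac{2}{\sqrt{2k}+5}.
\end{equation}
If $Q=1$, then $C\ge 2/(\sqrt k+1)$.
\item Let $n$ be the square of a prime power. There is a symmetric $n\times n$ game with a correlated equilibrium for which
\[
C=2/\sqrt n\qquad\text{and}\qquad Q=1 .
\]
There is also a zero-sum $n\times n$ game with a correlated equilibrium for which $Q-C\ge(1-1/\sqrt n)^2$. For general $n$, the same holds with $\sqrt n$ replaced by $(1-o(1))\sqrt n$.
\item Let $n\ge4$ and $0\le\eta\le1/2$, and put $\theta=1/\max\{\eta n,\sqrt n\}$. Among correlated equilibria of $n\times n$ games with $Q\ge1-\eta$, the least value of $C$ is between $\theta/32$ and $8\theta$.
\end{enumerate}
\end{Thm}

So the largest additive incentive is $1-\Theta(1/\sqrt n)$, and the least payoff from which a quantum player can win with certainty is $(2+o(1))/\sqrt n$. For the additive incentive we do not determine the constant in front of $1/\sqrt n$; our bounds place it between $\sqrt2$ and $2$. When Player 2 may have more strategies than Player 1, the constant $\sqrt 2$ in \eqref{eq:add} is within $2.1\%$ of the best possible (Proposition~\ref{prop:rect}).

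The upper bounds use only the equilibrium constraints of Player 1. They therefore hold for any number of players, with $n$ the number of joint strategies of the others.

The idea behind the upper bounds is as follows. A classical player who is recommended $i$ can prepare any state she likes and feed it to the quantum player's measurement. This is a classical deviation, so it cannot help her. We let her prepare a superposition of $\ket{i}$ and one fixed nonnegative vector. The states of the quantum player also have nonnegative amplitudes, and this forces the deviation to recover a definite part of the quantum payoff. The resulting inequality splits over the columns of the game, and each column leads to an elementary inequality for two random variables.

\subsection{More related work}
Wei and Zhang \cite{WZ13} characterized the quantum correlated equilibria of a given game, and bounded the gain by eigenvalues of matrices that depend on the game and the state. Deckelbaum \cite{Dec11} showed that some correlated equilibria cannot be implemented by any pure state. Gains in zero-sum games were studied in \cite{ZWC12,WZ15}, for small games and for states not of the form $\ket{\psi(p)}$. The second topic of \cite{Zha12}, correlation complexity, was pursued in \cite{JSWZ13} and is not treated here.

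Theorem~\ref{thm:mult} has a precursor in spectral graph theory. Koolen and Moulton \cite{KM01} proved that the adjacency matrix of an $n$-vertex graph has trace norm at most $n(\sqrt n+1)/2$. Nikiforov \cite{Nik07} extended this to matrices with entries in $[0,1]$, and Haemers \cite{Hae08} described the extremal graphs by regular Hadamard matrices. Their inequality corresponds to the game $A=I$, with equal diagonal entries in $p$ and a measurement in an orthonormal basis. Our bound covers all payoff matrices, distributions and measurements.

Our constructions use standard objects: Hadamard matrices, their generalization to groups \cite{Dra79}, and finite geometries. The measurements are variants of Fourier sampling \cite{BV97,BCW02}. The game that is won with certainty is an affine version of a projective bundle \cite{BBEF94}, which is a family of conics that forms a second projective plane on the points of the first. Coherent and classical samples are also compared in complement sampling \cite{BBW25}, where the measure is the number of samples rather than the payoff from one sample.

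\subsection*{Organization}
Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:key} proves the inequality behind all the upper bounds. Sections~\ref{sec:mult} and~\ref{sec:add} prove Theorems~\ref{thm:mult} and~\ref{thm:add}, respectively. The last section lists some open problems.

\section{Preliminaries, quantum model, and notation}\label{sec:pre}
A game is a pair $(A,B)$ of nonnegative $m\times n$ matrices. It is \emph{normalized} if all entries are at most 1, and \emph{symmetric} if $B=A^T$. We call it \emph{zero-sum} if $B=J-A$, where $J$ is the all-one matrix. For a distribution $p$ on $[m]\times[n]$, put
\[
C_i=\sum_j a_{ij}p_{ij},\qquad C=\sum_iC_i,\qquad \pi_j=\sum_ip_{ij}.
\]
The distribution $p$ is a \emph{correlated equilibrium (CE)} if
\begin{equation}\label{eq:CE}
\sum_j a_{i'j}\,p_{ij}\le C_i\qquad\forall i,i'\in[m],
\end{equation}
and the corresponding condition holds for Player 2. The latter is automatic when $B=J$.

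When Player 2 measures her part of $\ket{\psi(p)}$ and sees $j$, Player 1 is left with the unnormalized vector
\[
v_j=(\sqrt{p_{1j}},\ldots,\sqrt{p_{mj}})^T,\qquad \|v_j\|^2=\pi_j .
\]
A quantum operation followed by a measurement in the computational basis is the same as a POVM $\{E_{i'}\}_{i'\in[m]}$. Hence, as in \cite{Zha12},
\begin{equation}\label{eq:Q}
Q=\max_{\{E_{i'}\}}\ \sum_{i',j}a_{i'j}\,v_j^TE_{i'}v_j .
\end{equation}
Replacing each $E_{i'}$ by its entrywise real part gives a POVM with the same value. So we work over $\mbR$.

A \emph{Hadamard matrix} of order $h$ is an $h\times h$ matrix $H$ with entries $\pm1$ and $HH^T=hI$. The matrix $J-2I$ of order 4 is a regular Hadamard matrix, and so are its tensor powers. Two facts let us pass from special sizes to all sizes.

\begin{Fact}\label{fact:dense}
As $N\to\infty$, the interval $[(1-o(1))N,N]$ contains a prime, and it contains the order of a Hadamard matrix.
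\end{Fact}
This follows from the prime number theorem in arithmetic progressions, together with Paley's Hadamard matrices of order $q+1$ for primes $q\equiv3 \pmod 4$ \cite{Pal33}.

\begin{Fact}\label{fact:pad}
A game can be enlarged by adding copies of existing strategies that are recommended with probability zero. This preserves the CE property and the values $C$ and $Q$. Zero-sum games stay zero-sum, and symmetric games stay symmetric if both players receive the same copies.
\end{Fact}

For a real function $f$ we write $f_+=\max\{f,0\}$ and $f_-=\max\{-f,0\}$.

\section{From quantum deviations to classical deviations}\label{sec:key}
Fix a game and a CE $p$. We first replace the optimal measurement by one vector for each column.

\begin{Lem}\label{lem:vectors}
There are $w_1,\ldots,w_n\in\mbR^m$ with $\ip{w_j}{v_j}\ge0$ such that
\begin{equation}\label{eq:vectors}
Q=\sum_j\ip{w_j}{v_j}^2\qquad\text{and}\qquad \sum_jp_{ij}\,w_jw_j^T\preceq C_iI\quad\forall i\in[m].
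\end{equation}
If the game is normalized, then in addition $\|w_j\|\le1$ for all $j$.
\end{Lem}
\begin{proof}
Take an optimal POVM in \eqref{eq:Q} and let $\Pi_j=\sum_{i'}a_{i'j}E_{i'}\succeq0$. Then $Q=\sum_jv_j^T\Pi_jv_j$. By \eqref{eq:CE},
\[
\sum_jp_{ij}\Pi_j=\sum_{i'}\Big(\sum_ja_{i'j}p_{ij}\Big)E_{i'}\preceq C_iI .
\]
Put $w_j=\Pi_jv_j/\sqrt{v_j^T\Pi_jv_j}$, or $w_j=0$ if the denominator vanishes. Then $\ip{w_j}{v_j}=\sqrt{v_j^T\Pi_jv_j}$. The Cauchy--Schwarz inequality for the form $\Pi_j$ gives $w_jw_j^T\preceq\Pi_j$, which proves \eqref{eq:vectors}. In a normalized game $\Pi_j\preceq I$, so $\|w_j\|\le 1$.
\end{proof}

If $C_i=0$, then \eqref{eq:vectors} gives $p_{ij}w_j=0$ for all $j$. In particular $C=0$ implies $Q=0$, and all our upper bounds hold in that case. From now on assume $C>0$.

Let $\Omega=\{i:C_i>0\}$, and let $\mu_i=C_i/C$. Then $\mu$ is a probability distribution with support $\Omega$, and $\av$ will denote expectation over $i\leftarrow\mu$. Let $\nu=(\sqrt{\mu_1},\ldots,\sqrt{\mu_m})^T$, which is a unit vector. Define functions on $\Omega$ by
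\[
d_j(i)=v_j(i)/\sqrt{\mu_i},\qquad f_j(i)=w_j(i)/\sqrt{\mu_i}.
\]
Then $d_j\ge0$ and
\begin{equation}\label{eq:dictionary}
\av[d_j^2]\le\pi_j,\qquad \av[f_j^2]\le\|w_j\|^2,\qquad \av[f_j]=\ip{\nu}{w_j},\qquad \av[d_jf_j]=\ip{w_j}{v_j}.
\end{equation}
The last equality uses $p_{ij}w_j=0$ for $i\notin\Omega$. For $\gamma\ge0$ and functions $d,f$ on $\Omega$, define
\[
T_\gamma(d,f)=\av\big[d^2\,(f+\gamma\,\av[f])^2\big].
\]
This quantity is homogeneous of degree two in each of $d$ and $f$.

\begin{Lem}\label{lem:key}
For every $\gamma\ge0$,
\begin{equation}\label{eq:key}
\sum_jT_\gamma(d_j,f_j)\le C\,(k+2\gamma+\gamma^2).
\end{equation}
\end{Lem}
\begin{proof}
For $i\in\Omega$, consider the vector $\phi_i=e_i/\sqrt{\mu_i}+\gamma\nu$, where $e_i$ is the $i$-th standard basis vector. It satisfies $\ip{\phi_i}{w_j}=f_j(i)+\gamma\av[f_j]$. Let $\Lambda$ be the orthogonal projection onto the span of $w_1,\ldots,w_n$, which has rank at most $k$. Applying \eqref{eq:vectors} to $\Lambda\phi_i$ gives
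\[
\sum_jp_{ij}\ip{\phi_i}{w_j}^2=\sum_jp_{ij}\ip{\Lambda\phi_i}{w_j}^2\le C\mu_i\|\Lambda\phi_i\|^2 .
\]
Now sum over $i\in\Omega$. Since $p_{ij}=\mu_id_j(i)^2$, the left side becomes $\sum_jT_\gamma(d_j,f_j)$. The right side becomes
\[
C\sum_{i\in\Omega}\Big(\Lambda_{ii}+2\gamma\sqrt{\mu_i}\,(\Lambda\nu)_i+\gamma^2\mu_i\|\Lambda\nu\|^2\Big)
\le C\big(\mathrm{tr}\,\Lambda+(2\gamma+\gamma^2)\|\Lambda\nu\|^2\big),
\]
which is at most $C(k+2\gamma+\gamma^2)$.
\end{proof}

\section{The multiplicative incentive and its extremal games}\label{sec:mult}
\subsection{Upper bounds}
We need a lower bound on the contribution of one column to \eqref{eq:key}. The sign condition $d\ge0$ enters here.

\begin{Lem}\label{lem:col1}
Suppose that $0\le d\le1$, $\av[f^2]\le1$ and $\lambda=\av[df]\ge0$. Then for every $\gamma>0$,
\[
T_\gamma(d,f)\ge4\gamma\lambda(2\lambda-1).
\]
If $\lambda>1/2$ and equality holds, then $f$ takes values in $\{1,-1\}$, the set $\{f=1\}$ has measure $\lambda$, and $d=1$ on this set.
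\end{Lem}
\begin{proof}
For $\lambda\le1/2$ the right side is not positive, so assume $\lambda>1/2$. Let $F=\av[f_+]$ and $x=\av[f]$. Then
\begin{equation}\label{eq:Fx}
F\ge\av[df_+]\ge\lambda\qquad\text{and}\qquad x=2F-\av|f|\ge2F-1>0 .
\end{equation}
We have $(f+\gamma x)^2\ge4\gamma xf_+$ at every point. By Cauchy--Schwarz, $F\cdot\av[d^2f_+]\ge\av[df_+]^2\ge\lambda^2$. Hence
\[
T_\gamma(d,f)\ge4\gamma x\,\av[d^2f_+]\ge4\gamma\lambda^2\,\frac{2F-1}{F}\ge4\gamma\lambda^2\Big(2-\frac1\lambda\Big).
\]
Equality forces $\av|f|=1$ and $F=\lambda$. Since $\av[f^2]\le1$, the first condition gives $|f|=1$ everywhere. Then $F$ is the measure of $\{f=1\}$, and $F=\av[df_+]$ in \eqref{eq:Fx} gives $d=1$ on this set.
\end{proof}

\begin{proof}{\bf of Theorem~\ref{thm:mult}, Part 1.}
Let $r=\sqrt n$ and $R=Q/C$. For each $j$ with $w_j\ne0$, rescale:
\begin{equation}\label{eq:rescale}
\hat d_j=d_j\,\|w_j\|/\sqrt C,\qquad \hat f_j=f_j/\|w_j\| .
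\end{equation}
If $w_j=0$, let $\hat d_j=\hat f_j=0$. By \eqref{eq:vectors},
\[
\hat d_j(i)^2=p_{ij}\|w_j\|^2/C_i\le1 .
\]
By \eqref{eq:dictionary}, $\av[\hat f_j^2]\le1$, and the numbers $\lambda_j=\av[\hat d_j\hat f_j]\ge0$ satisfy $\sum_j\lambda_j^2=R$. Cauchy--Schwarz gives $\sum_j\lambda_j\le r\sqrt R$. Apply Lemmas~\ref{lem:col1} and~\ref{lem:key} with $\gamma=r$, using $k\le r^2$:
\begin{equation}\label{eq:chain}
4r\big(2R-r\sqrt R\big)\le4r\sum_j\lambda_j(2\lambda_j-1)\le\sum_jT_r(\hat d_j,\hat f_j)\le2r(r+1).
\end{equation}
The inequality between the two ends is equivalent to $(2\sqrt R-r-1)(2\sqrt R+1)\le0$. Thus $R\le(r+1)^2/4$.

For the bound in terms of $m$, write $d_j(f_j)_+=(d_j^2(f_j)_+^2)^{1/4}\,(d_j^2)^{1/4}\,(f_j)_+^{1/2}$. H\"older's inequality and \eqref{eq:dictionary} give
\[
\ip{w_j}{v_j}^2\le\sqrt{T_0(d_j,f_j)}\,\sqrt{\pi_j}\;\av[(f_j)_+]\le\sqrt{T_0(d_j,f_j)}\,\sqrt{\pi_j}\;\frac{\|w_j\|+|\ip{\nu}{w_j}|}{2}.
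\]
Summing \eqref{eq:vectors} over $i$ gives $\sum_j\pi_jw_jw_j^T\preceq CI$. Therefore $\sum_j\pi_j\|w_j\|^2\le mC$ and $\sum_j\pi_j\ip{\nu}{w_j}^2\le C$. Also $\sum_jT_0(d_j,f_j)\le mC$ by Lemma~\ref{lem:key}. Summing over $j$ and using Cauchy--Schwarz, we get
\[
Q\le\sqrt{mC}\cdot\frac{\sqrt{mC}+\sqrt C}{2}=\frac{m+\sqrt m}{2}\,C .
\]
\end{proof}

\subsection{The case of equality}
\begin{proof}{\bf of Theorem~\ref{thm:mult}, Part 2.}
\emph{Sufficiency:} Let $H$ be a regular Hadamard matrix of order $n=r^2$. Each row and each column has $s=(n+r)/2$ entries equal to $+1$. A regular bipartite graph has a perfect matching, so after permuting columns we may assume that the diagonal of $H$ is all $+1$.

Let $A=B=I_n$, and let $p$ be uniform on the $ns$ positions where $H$ is $+1$. The diagonal entries of $p$ are its largest entries, so $p$ is a CE, and $C=1/s$. Let Player 1 measure in the orthonormal basis formed by the columns of $H/r$. The $j$-th basis vector has inner product $s/(r\sqrt{ns})$ with $v_j$. Hence
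\[
Q\ge n\cdot\frac{s^2}{n\cdot ns}=\frac sn,\qquad\text{so}\qquad \frac QC\ge\frac{s^2}{n}=\frac{(r+1)^2}{4}.
\]
By Part 1 this is an equality.

\emph{Necessity:} Suppose that $m=n$ and $\sqrt R=(r+1)/2$. Then the two ends of \eqref{eq:chain} are equal, so every step is tight. The first step gives
\[
\lambda_j=\frac{r+1}{2r}>\frac12\qquad\forall j\in[n].
\]
In particular $w_j\neq0$, and we put $\hat w_j=w_j/\|w_j\|$. By the equality case of Lemma~\ref{lem:col1}, $\hat w_j(i)=\pm\sqrt{\mu_i}$ for $i\in\Omega$. Since $\hat w_j$ is a unit vector, it vanishes outside $\Omega$. Moreover, the set $S_j=\{i\in\Omega:\hat w_j(i)>0\}$ has measure $\lambda_j$, and $p_{ij}\|w_j\|^2=C_i$ for $i\in S_j$.

Let $j\ne j'$. Both $S_j$ and $S_{j'}$ have measure more than $1/2$, so they share an element $i$. For this $i$, \eqref{eq:vectors} gives
\[
\hat w_j\hat w_j^T+\hat w_{j'}\hat w_{j'}^T\preceq I .
\]
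Evaluating both sides on $\hat w_j$ shows that $\ip{\hat w_j}{\hat w_{j'}}=0$. So the matrix $W$ with columns $\hat w_1,\ldots,\hat w_n$ is orthogonal. Its rows are unit vectors, which gives $\Omega=[n]$ and $\mu_i=1/n$ for all $i$. Thus $H=rW$ is a Hadamard matrix, and each of its columns sums to $n(2\lambda_j-1)=r$. Finally, $H^T\mathbf 1=r\mathbf 1$ and $HH^T=nI$ imply $H\mathbf 1=r\mathbf 1$.
\end{proof}

\subsection{Lower bounds for rectangular and zero-sum games}
\begin{Prop}\label{prop:h2h}
If there is a Hadamard matrix $H$ of order $h$, then some $h\times2h$ game has a CE with $C=1/h$ and $Q\ge1/2$.
\end{Prop}
\begin{proof}
Player 1 chooses $a\in[h]$ and Player 2 chooses $(x,y)\in[h]\times\{1,-1\}$. Player 1 is paid 1 if $a=x$ and 0 otherwise, and $B=J$. Let $p$ be uniform on the $h^2$ joint strategies with $y=H_{ax}$. Given $a$, the value $x$ is uniform. So $p$ is a CE with $C=1/h$.

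Let Player 1 measure in the basis formed by the columns of $H/\sqrt h$. Suppose that column $x$ of $H$ has $t_y$ entries equal to $y$. Then Player 2 sees $(x,y)$ and Player 1 sees $x$ with probability $t_y^2/h^3$. Since $t_1^2+t_{-1}^2\ge h^2/2$, summing over $x$ and $y$ gives $Q\ge1/2$.
\end{proof}

For zero-sum games we use a version of this construction that treats the two players alike. Let $G$ be an abelian group of order $g\ge2$. An $h\times h$ matrix $D$ over $G$ is a \emph{generalized Hadamard matrix} if, for all $x\ne x'$, the map $a\mapsto D_{ax}-D_{ax'}$ takes each value exactly $h/g$ times. Hadamard matrices are the case $g=2$. If $g\le h$ are powers of the same prime, one can take $D_{ax}=L(ax)$, where $a,x\in\mbF_h$ and $L:\mbF_h\to\mbF_g$ is additive and onto.

\begin{Prop}\label{prop:zero}
Given such a matrix $D$, there is a normalized zero-sum $gh\times gh$ game with a CE for which
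\[
C=\frac1h\qquad\text{and}\qquad Q\ge1-\frac1g+\frac1{gh}.
\]
\end{Prop}
\begin{proof}
Player 1 chooses $(a,b)$ and Player 2 chooses $(x,y)$, both from $[h]\times G$. Player 1 wins if $a=x$, and Player 2 wins otherwise. The winner is paid 1 and the loser 0. Let $p$ be uniform on the joint strategies with $b+y=D_{ax}$. Given $(a,b)$, the value $x$ is uniform, and given $(x,y)$, the value $a$ is uniform. So $p$ is a CE with $C=1/h$.

When Player 2 sees $(x,y)$, the normalized state of Player 1 is
\[
\psi_{x,y}=\frac1{\sqrt h}\sum_a\ket{a,\ D_{ax}-y}.
\]
For $x\ne x'$ we have $\ip{\psi_{x,y}}{\psi_{x',y'}}=1/g$. If $\omega$ is the uniform unit vector, then $\ip{\omega}{\psi_{x,y}}=1/\sqrt g$. Hence the vectors $\psi_{x,y}-\omega/\sqrt g$ have squared norm $1-1/g$ and are orthogonal to $\omega$. Any two of them with different values of $x$ are orthogonal to each other.

Let $\Lambda_x$ be the projection onto the span of those with first index $x$. Player 1 uses the POVM
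\[
E_x=\Lambda_x+\frac1h\Big(I-\sum_{x'}\Lambda_{x'}\Big),\qquad x\in[h],
\]
and plays $(x,0)$ on outcome $x$. She wins with probability $\psi_{x,y}^TE_x\psi_{x,y}=1-1/g+1/(gh)$.
\end{proof}

\begin{proof}{\bf of Theorem~\ref{thm:mult}, Part 3.}
The upper bound is Part 1. By Fact~\ref{fact:dense} there is a Hadamard matrix of order $h\le\min\{m,n/2\}$ with $h=(1-o(1))\min\{m,n/2\}$. Proposition~\ref{prop:h2h} and Fact~\ref{fact:pad} then give $Q/C\ge h/2$. For $m=n$, Proposition~\ref{prop:zero} with $g=2$ gives a zero-sum game with $Q/C\ge(h+1)/2$.
\end{proof}

\section{The additive incentive and winning with certainty}\label{sec:add}
All games in this section are normalized.

\subsection{Upper bounds}
We use Lemma~\ref{lem:key} again, with a different estimate for each column.

\begin{Lem}\label{lem:col2}
Suppose that $d\ge0$, $\av[d^2]\le1$, $\av[f^2]\le1$ and $\lambda=\av[df]\ge0$. Then for every $\gamma\ge0$,
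\[
\sqrt{T_\gamma(d,f)}\ge2\sqrt\gamma\,\lambda^2-\gamma\sqrt{1-\lambda^2}.
\]
\end{Lem}
\begin{proof}
Let $\ell=\av[df_+]$. Then $\lambda\le\ell\le\sqrt{\av[f_+^2]}\le1$. The right side of the claim increases with $\lambda$, so it suffices to prove the claim with $\ell$ in place of $\lambda$. We may assume $\ell>0$. Let $F=\av[f_+]>0$ and $N=\av[f_-]$. We have
\[
N^2\le\av[f_-^2]\le1-\av[f_+^2]\le1-\ell^2 .
\]
H\"older's inequality applied to $df_+=(df_+^2)^{1/3}(d^2)^{1/3}(f_+)^{1/3}$ gives $\ell^3\le\av[df_+^2]\,F$. Since $\av[f_+^2]\le1$, Cauchy--Schwarz gives
\begin{align*}
\sqrt{T_\gamma(d,f)}&\ge\av\big[f_+\cdot d\,(f+\gamma(F-N))\big]=\av[df_+^2]+\gamma(F-N)\ell\\
&\ge\frac{\ell^3}{F}+\gamma F\ell-\gamma N\ \ge\ 2\sqrt\gamma\,\ell^2-\gamma\sqrt{1-\ell^2}.
\end{align*}
The last step is the inequality of arithmetic and geometric means.
\end{proof}

\begin{Thm}\label{thm:master}
For every CE of a normalized $m\times n$ game and every $\gamma\ge0$,
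\begin{equation}\label{eq:master}
2\sqrt\gamma\,Q\le\gamma\sqrt{1-Q}+\sqrt{C\,(k+2\gamma+\gamma^2)}.
\end{equation}
\end{Thm}
\begin{proof}
Consider the columns with $\pi_j>0$. By \eqref{eq:dictionary} and $\|w_j\|\le1$, Lemma~\ref{lem:col2} applies to $d_j/\sqrt{\pi_j}$ and $f_j$. The corresponding numbers $\lambda_j=\ip{w_j}{v_j}/\sqrt{\pi_j}$ satisfy $\sum_j\pi_j\lambda_j^2=Q$. Put $T_j=T_\gamma(d_j/\sqrt{\pi_j},f_j)$. Lemma~\ref{lem:key} and two uses of the concavity of the square root give
\begin{align*}
\sqrt{C(k+2\gamma+\gamma^2)}&\ge\Big(\sum_j\pi_jT_j\Big)^{1/2}\ge\sum_j\pi_j\sqrt{T_j}\\
&\ge\sum_j\pi_j\Big(2\sqrt\gamma\,\lambda_j^2-\gamma\sqrt{1-\lambda_j^2}\Big)\ge2\sqrt\gamma\,Q-\gamma\sqrt{1-Q}.
\end{align*}
\end{proof}

\begin{proof}{\bf of Theorem~\ref{thm:add}, Part 1.}
If $Q=1$, take $\gamma=\sqrt k$ in \eqref{eq:master}. This gives
\[
C\ge\frac{4\sqrt k}{2k+2\sqrt k}=\frac{2}{\sqrt k+1}.
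\]
In general let $\delta=1-Q+C$. Since $C\le Q$, we have $1\ge\delta\ge1-Q$, and so $Q^2\ge(1-\delta)^2\ge1-2\delta$. Cauchy--Schwarz on the right side of \eqref{eq:master} gives
\[
4\gamma Q^2\le\delta\,(k+2\gamma+2\gamma^2).
\]
With $\gamma=\sqrt{k/2}$ this reads $2Q^2\le\delta(\sqrt{2k}+1)$. Hence $2-4\delta\le\delta(\sqrt{2k}+1)$, which is \eqref{eq:add}.
\end{proof}

\subsection{Lower bounds: lines and parabolas}
We now give the game that a quantum player wins with certainty. Player 2 holds a point of the plane $\mbF_q^2$. The recommendation to Player 1 is a line through this point, but to win she must name a parabola through it. A line and a parabola share at most two points, so the classical payoff is small. On the other hand, the lines and the parabolas have the same intersection pattern among themselves, so a unitary can convert one kind of superposition into the other.

\begin{Prop}\label{prop:perfect}
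For every prime power $q$, there is a symmetric $q^2\times q^2$ game with payoffs in $\{0,1\}$ and a CE for which $C=2/q$ and $Q=1$.
\end{Prop}
\begin{proof}
Player 1 chooses $(a,b)\in\mbF_q^2$ and Player 2 chooses $(x,y)\in\mbF_q^2$. Let $t=b+y-ax$. Player 1 is paid 1 if $t=x(x-1)$, and Player 2 is paid 1 if $t=a(a-1)$. All other payoffs are 0. Let $p$ be uniform on the $q^3$ joint strategies with $t=0$. Both the game and $p$ are symmetric.

Suppose that Player 1 is recommended $(a,b)$. Then $x$ is uniform and $y=ax-b$. If she plays $(a',b')$, she wins exactly when
\[
x(x-1)=(a-a')x+(b'-b).
\]
This equation has at most two solutions $x$, and it has exactly two when $(a',b')=(a,b)$. So she has no profitable deviation, and by symmetry neither does Player 2. Thus $p$ is a CE with $C=2/q$.

When Player 2 sees $(x,y)$, the normalized state of Player 1 is $\psi_{x,y}=q^{-1/2}\sum_a\ket{a,\ ax-y}$. These vectors satisfy
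\[
\ip{\psi_{x,y}}{\psi_{x',y'}}=\begin{cases}1&\text{if }x=x',\ y=y',\\0&\text{if }x=x',\ y\ne y',\\1/q&\text{if }x\ne x'.\end{cases}
\]
The inner products do not change under the relabeling $(x,y)\mapsto(x,\,y-x(x-1))$. Two families of vectors with the same Gram matrix differ by an orthogonal map. So there is an orthogonal matrix $U$ with
\[
U\psi_{x,y}=\psi_{x,\,y-x(x-1)}=\frac1{\sqrt q}\sum_a\ket{a,\ ax-y+x(x-1)}\qquad\forall x,y .
\]
Every basis state on the right has $t=x(x-1)$. Hence applying $U$ gives Player 1 payoff 1.
\end{proof}

\begin{proof}{\bf of Theorem~\ref{thm:add}, Part 2.}
For $n=q^2$, the symmetric game is that of Proposition~\ref{prop:perfect}. The zero-sum game is that of Proposition~\ref{prop:zero} with $g=h=q$, for which $Q-C\ge(1-1/q)^2$. For general $n$, take the largest prime $q\le\sqrt n$ and use Facts~\ref{fact:dense} and~\ref{fact:pad}.
\end{proof}

\subsection{The trade-off between the two payoffs}
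\begin{proof}{\bf of Theorem~\ref{thm:add}, Part 3.}
\emph{Lower bound on $C$:} Let $\eta'=\max\{\eta,1/\sqrt n\}$, so that $\theta=1/(\eta'n)$. Take $\gamma=1/(4\eta')$ in \eqref{eq:master}. Since $Q\ge1/2$ and $1-Q\le\eta'$, we get
\[
\sqrt{C(n+2\gamma+\gamma^2)}\ge\frac1{2\sqrt{\eta'}}-\frac1{4\sqrt{\eta'}}=\frac1{4\sqrt{\eta'}}.
\]
As $\gamma\le\sqrt n/4$, we have $n+2\gamma+\gamma^2\le2n$. Therefore $C\ge\theta/32$.

\emph{Upper bound on $C$:} If $\eta<2/\sqrt n$, apply Proposition~\ref{prop:perfect} with $q$ a power of 2 in $(\sqrt n/2,\sqrt n]$. This gives $Q=1$ and $C<4/\sqrt n<8\theta$.

Otherwise let $g$ be the power of 2 in $[1/\eta,2/\eta)$, so that $g\ge 2$ and $g^2<n$. Let $h$ be the largest power of 2 with $gh\le n$. Then $h\ge g$, and Proposition~\ref{prop:zero} gives $Q\ge1-\eta$ and $C=1/h<2g/n<4\theta$. In both cases Fact~\ref{fact:pad} enlarges the game to size $n\times n$.
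\end{proof}

\subsection{Lower bounds when Player 2 has many strategies}
The square games above have $1-(Q-C)\le(2+o(1))/\sqrt k$, while \eqref{eq:add} allows the constant $\sqrt2=1.414\ldots$. The next example shows that the constant in \eqref{eq:add} cannot be raised above $5/(2\sqrt3)=1.443\ldots$.

\begin{Prop}\label{prop:rect}
Let $z=4^{t-1}$ for an integer $t\ge2$, and let $m=(4z^2-1)/3$. There is a normalized game in which Player 1 has $m$ strategies, with a CE for which
\[
C=\frac1{z+1}\qquad\text{and}\qquad Q\ge1-\frac{z}{(2z-1)^2}.
\]
Consequently $Q-C\ge1-\big(\frac{5}{2\sqrt3}+o(1)\big)/\sqrt m$.
\end{Prop}
\begin{proof}
Equip $\mbF_4^{2t-1}$ with the standard bilinear form, and call its $m$ one-dimensional subspaces \emph{points}. A hyperplane contains $\kappa=(z^2-1)/3$ points. A subspace $V$ of dimension $t$ contains $s=(4z-1)/3$ points, and $V^\perp$ contains $\sigma=(z-1)/3$ points. Orthogonality defines a regular bipartite graph on two copies of the point set. So there is a permutation $\tau$ of the points with $\tau(i)\perp i$ for all $i$.

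Player 1 chooses a point $i'$ and Player 2 chooses a subspace $V$ of dimension $t$. Player 1 is paid 1 if $\tau(i')\subseteq V^\perp$ and 0 otherwise, and $B=J$. Let $p$ be uniform on the pairs $(i,V)$ with $i\subseteq V$.

Given $i$, the subspace $V$ lies in $\sigma$ of the $\kappa$ hyperplanes through $i$. The invertible linear maps that fix $i$ permute these hyperplanes transitively. So the strategy $i'$ wins with probability $\sigma/\kappa$ if $\tau(i')\perp i$, and with probability 0 otherwise. Hence $p$ is a CE with $C=\sigma/\kappa=1/(z+1)$.

Let $M$ be the $0/1$ matrix with $M_{i'i}=1$ exactly when $\tau(i')\perp i$. Its row and column sums are $\kappa$. Two distinct rows share $(z^2/4-1)/3=\kappa-z^2/4$ ones, so $MM^T$ is $(z^2/4)I$ plus a multiple of $J$. With $\omega$ the uniform unit vector, it follows that
\[
U=\omega\omega^T+\frac2z\,(M-\kappa\,\omega\omega^T)
\]
is orthogonal. Player 1 applies $U$.

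Given $V$, her normalized state $v$ is uniform on the $s$ points of $V$. Let $w$ be the uniform unit vector on her $\sigma$ winning strategies. The submatrix of $M$ indexed by the supports of $w$ and $v$ is all-one. Since $m-\kappa=z^2$,
\[
w^TUv=\sqrt{s\sigma}\,\Big(\frac1m+\frac2z\cdot\frac{m-\kappa}{m}\Big)=\frac{\sqrt{s\sigma}\,(2z+1)}{m}=\frac{\sqrt{(4z-1)(z-1)}}{2z-1}.
\]
She wins with probability at least $(w^TUv)^2=1-z/(2z-1)^2$. Finally, $1-(Q-C)\le(5/4+o(1))/z$ and $\sqrt m=(2/\sqrt3+o(1))z$.
\end{proof}

\section{Concluding remarks and open problems}
We have determined the largest multiplicative incentive on $\ket{\psi(p)}$ exactly for infinitely many $n$, and asymptotically for all shapes of games. For the additive incentive we have determined the order of its distance from 1. The following questions remain.
\begin{enumerate}
\item {\bf (The additive constant)} For $n\times n$ games, the distance of the largest additive incentive from 1 is between $(\sqrt2-o(1))/\sqrt n$ and $(2+o(1))/\sqrt n$. What is the right constant? Proposition~\ref{prop:rect} shows that a proof of the constant 2 would have to use the sizes of both strategy sets.

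\item {\bf (Other dimensions)} What is the largest multiplicative incentive when there is no regular Hadamard matrix of order $n$? For $n=3$ it is at least $16/9$ by the construction of \cite{Zha12}, and at most $1+\sqrt3/2$ by Theorem~\ref{thm:mult}.

\item {\bf (The identity game)} Zhang asked whether the maximum is always attained at $A=I_n$. By Theorem~\ref{thm:mult} this is true for the multiplicative incentive at every order of a regular Hadamard matrix. Is it true for the additive incentive?
\end{enumerate}

\end{document}
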